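\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\begin{document}

\title{\bf Exact circle packings of hyperbolic surfaces with rational holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

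\begin{abstract}
For tangential circle packings on a triangulated closed surface of genus at least two, the combinatorial Ricci flow converges to a smooth hyperbolic metric that depends only on the triangulation. The surfaces arising in this way are called packable. Brooks proved that they are dense in moduli space, and McCaughan proved that their Fuchsian groups have algebraic entries. We prove a converse over the rational numbers: every closed hyperbolic surface whose Fuchsian group lies in $\PSL_2(\Q)$ is packable, by arbitrarily small circles. This gives an explicit dense set of packable surfaces in every genus. We also prove that every finite family of pairwise disjoint discs with rational centers and radii extends, without perturbation, to a finite circle packing of the sphere with triangular interstices.
\end{abstract}

\textbf{Keywords}: Circle packing; Packable surface; Combinatorial Ricci flow; Fuchsian group; Schmidt arrangement

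\section{Introduction}

Let $M$ be a closed oriented surface of genus at least two with a simplicial triangulation. Radii $r_i>0$ at the vertices determine a piecewise hyperbolic metric with edge lengths $r_i+r_j$. This is the tangential circle packing, the basic example of a discrete conformal structure. Its combinatorial curvature $K_i$ is $2\pi$ minus the cone angle at the vertex $i$. There is exactly one choice of radii with $K\equiv0$ \cite{Thurston,BS}. It is found by the combinatorial Ricci flow of Chow and Luo \cite{CL}, and more generally by the combinatorial $\alpha$-Ricci flow
\begin{equation}\label{flow}
\frac{du_i}{dt}=-e^{-\alpha u_i}K_i,\qquad u_i=\ln\tanh\frac{r_i}{2},
\end{equation}
which converges to it exponentially fast for every real $\alpha$ and every initial value (Xu and Zheng \cite[Theorem 1.5(c)]{XZ}). Each triangulation therefore selects one smooth hyperbolic surface. This paper concerns the inverse problem.

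\begin{definition}
A \emph{packing} is a family of closed round discs with disjoint interiors. Its \emph{interstices} are the components of the complement of its union. A finite packing on a closed surface is \emph{triangulated} if its contact graph is the $1$-skeleton of a triangulation whose faces correspond to the interstices. A closed hyperbolic surface is \emph{packable} if it carries a triangulated packing.
\end{definition}

\noindent\textbf{Packability problem.} Which closed hyperbolic surfaces are packable? Equivalently, which of them are limits of (\ref{flow})?

\medskip
Only countably many are. Brooks \cite{Brooks} showed that they are dense in moduli space, by deforming a given surface slightly until its quadrilateral interstices can be filled. McCaughan \cite{McC} found a necessary condition: the Fuchsian group of a packable surface is conjugate into $\PSL_2(\R\cap\overline\Q)$. Louder, Mishchenko and Souto \cite{LMS} reproved this and remarked that little else was known. Dostert and Kolpakov \cite{DK} studied the problem for surfaces with many symmetries. See \cite{Bowers} for a survey of the subject. Our main result is a sufficient condition of the same kind as McCaughan's necessary one.

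\begin{theorem}\label{main1}
Let $\Sigma=\mathbb H^2/\Gamma$ be a closed hyperbolic surface with $\Gamma\subset\PSL_2(\Q)$. For every $\epsilon>0$, the surface $\Sigma$ carries a triangulated packing by discs of diameter less than $\epsilon$.
\end{theorem}

\begin{remark}
Takeuchi \cite{Takeuchi} proved that the surfaces in Theorem \ref{main1} are dense in the Teichm\"uller space of each genus. So Theorem \ref{main1} contains Brooks' density theorem for closed hyperbolic surfaces, with an explicit dense set and no deformation. The conclusion is overdetermined. The number of radii equals the number of equations $K_i=0$, and $6g-6$ further equations must hold exactly for the result to be a given surface of genus $g$.
\end{remark}

Together with the convergence theorem quoted above, Theorem \ref{main1} gives the following.

\begin{corollary}
Let $\Sigma$ be as in Theorem \ref{main1}. There are arbitrarily fine triangulations of $\Sigma$ on which the flow (\ref{flow}), for every $\alpha$ and every initial value, converges exponentially fast to a metric isometric to $\Sigma$.
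\end{corollary}

The same method solves an extension problem on the sphere.

\begin{theorem}\label{main2}
Every finite family of pairwise disjoint closed discs in $\C$, with centers in $\Q(i)$ and radii in $\Q$, is contained in a triangulated packing of $\widehat\C$.
\end{theorem}

\begin{remark}
The proof has three steps. First, circles with integral coordinates never cross, and this forces enough tangencies to fill the regions they bound. Second, powers of $2$ in the denominators are removed by cutting along a tree. Third, odd denominators are removed by chains of discs that follow a prescribed curve in $\C$ while staying congruent to one fixed tangent pair modulo a large odd integer. The construction of these chains is the main new point.

The integral circles are those of Schmidt \cite{Schmidt}; see also \cite{GLMWY,Stange}. Taking convex hulls in a right-angled tiling is an idea of Scott \cite{Scott} and of Agol, Long and Reid \cite{ALR}. Cutting along a tree is modelled on Bass--Serre theory \cite{Serre}. Rescaling by units congruent to $1$ is borrowed from work on the generation of $\SL_2$ by elementary matrices \cite{Vas,MRS}.
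\end{remark}

Section \ref{s2} treats integral circles, Section \ref{s3} the prime $2$, and Section \ref{s4} the chains with congruence conditions. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{s5}. Section \ref{s6} lists what remains open.

\section{Packings by integral circles}\label{s2}

\subsection{Two arrangements}
Write $z=x+iy$. Every closed disc $D\subset\widehat\C$ is the set $\{q_D\ge0\}$ for a unique Hermitian form
\[
q_D(z)=a|z|^2+\bar\beta z+\beta\bar z+c,\qquad a,c\in\R,\quad |\beta|^2-ac=\tfrac14 .
\]
We identify $q_D$ with the triple $(a,\beta,c)$. M\"obius maps and reflections act linearly on triples. The maps $z-w$, $-1/z$ and $2z$ send $(a,\beta,c)$ to
\begin{equation}\label{action}
(a,\beta+aw,q_D(w)),\qquad (c,-\bar\beta,a),\qquad (a/2,\beta,2c).
\end{equation}

Put $\D=\Z[\frac12]$ and $\cO=\D[i]$. A disc is \emph{dyadic} if its triple has entries in $\cO$. A tangency of two dyadic discs $D,D'$ is \emph{dyadic} if the entries of $q_D+q_{D'}$ generate the unit ideal of $\cO$. Both notions are invariant under the group $G$ generated by $\PSL_2(\cO)$ and $z\mapsto2z$. For a positive integer $k$, the half-planes $y\le0$ and $y\ge k$ have $q_D+q_{D'}=(0,0,-k)$. Their tangency is dyadic exactly when $k$ is a power of $2$.

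A \emph{chain} is a sequence of discs in which consecutive discs are externally tangent and all other pairs are disjoint. A \emph{closed chain} is defined in the same way with cyclic order, and it has two complementary regions. A chain is \emph{dyadic} if all its discs and tangencies are. To \emph{fill} a region is to pack finitely many discs in it so that all remaining interstices are triangles.

Let $\Pi=\PSL_2(\Z[i])$, and put
\[
\cS=\{D:\ a,c\in\Z,\ \beta\in\tfrac i2+\Z[i]\},\qquad \cT=\cS\cap\tfrac12\cS=\{D\in\cS:\ a\text{ even}\},
\]
where $\frac12\cS$ is the image of $\cS$ under $z\mapsto z/2$. By (\ref{action}), $\Pi$ preserves $\cS$.

Let $(\mathcal A,\nu)$ be $(\cS,1)$ or $(\cT,\frac12)$. In the upper half-space, the planes over $x=0$, $x=\frac12$, $y=0$, $y=\frac12$ and $|z|^2=\nu$ bound a Coxeter pyramid. Its reflection group $\Delta$ preserves $\mathcal A$ and the dyadic notions. Call the $\Delta$-images of the plane $y=0$ \emph{white walls}, and those of $x=0$ \emph{black walls}.

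The white walls are exactly the planes over the boundary circles of $\mathcal A$. Indeed, if $a\ne0$, a translation by $\Z[i]$ makes $|\beta|^2\le a^2/2$, and then $|c|<|a|/2$. Inversion in $|z|^2=\nu$ now decreases $|a|$. We end with $a=0$, that is, with a line $y\in\Z$.

The faces $x=0$ and $y=0$ of the pyramid are orthogonal to every face they meet. Hence walls of the same color are disjoint, and walls of different colors are disjoint or orthogonal. The walls of each color cut $\mathbb H^3$ into \emph{chambers}, whose adjacency graph is a tree. A nonempty intersection of a white and a black chamber is a \emph{cell}. One cell is the union of the images of the pyramid under the group generated by its other three reflections.
\begin{itemize}
\item For $\cS$, this group is finite and the cell is a regular ideal octahedron.
\item For $\cT$, it is the Euclidean $(2,4,4)$ triangle group fixing $\frac{1+i}2$. The faces of the cell are ideal squares which accumulate only at this point. We call its $\Delta$-images \emph{singular points}. No wall passes through them.
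\end{itemize}
We call the points of $\Delta\cdot\infty$ \emph{vertices}. The walls through $\infty$ lie over the lines $x\in\Z$ and $y\in\Z$. Two tangent white walls touch at a vertex, since the product of their reflections is parabolic.

\subsection{Completing a packing}

\begin{proposition}\label{complete}
Let $\mathcal D\subset\mathcal A$ be a finite packing with dyadic tangencies and no two complementary discs, and let $\epsilon>0$. There is a packing $\mathcal P$ with $\mathcal D\subset\mathcal P\subset\mathcal A$ and the following properties.
\begin{description}
\item[(1)] All its tangencies are dyadic.
\item[(2)] Away from finitely many singular points, $\mathcal P$ is locally finite and each interstice is bounded by a finite cycle of discs. The interstices and the discs not in $\mathcal D$ have spherical diameter less than $\epsilon$.
\item[(3)] If $\mathcal A=\cS$, then $\mathcal P$ is finite and every interstice can be filled.
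\end{description}
\end{proposition}

\proof
\emph{Step 1.} Choose a ball $\Omega\subset\mathbb H^3$ so large that it crosses the walls of $\mathcal D$, and that every wall missing $\Omega$ cuts off a disc of diameter less than $\epsilon$ on its far side. Let $\mathcal B$ be the set of black chambers meeting $\Omega$. Let $\mathcal W$ be the set of white chambers that meet $\Omega$ and do not lie over a disc of $\mathcal D$. These are finite subtrees.

The white chambers between consecutive white walls through a vertex $z$ form a line $\ell_z$ in the white tree. Two such lines share at most one edge. The \emph{width} of $z$ is the number of chambers of $\mathcal W$ on $\ell_z$. Call $z$ \emph{bad} if its width is neither $0$ nor a power of $2$. A bad vertex has width at least $3$, so there are finitely many.

\emph{Step 2. We enlarge $\mathcal W$, without crossing a wall of $\mathcal D$, so that no vertex is bad.} For a bad $z$, one of the two walls at the ends of $\ell_z\cap\mathcal W$ is not a wall of $\mathcal D$, because the tangencies of $\mathcal D$ are dyadic. Add the chamber behind it, simultaneously for all bad $z$. Afterwards, for every bad vertex $z$, old or new, the segment $\ell_z\cap\mathcal W$ ends in a newly added leaf. Assign $z$ to one such leaf. Its \emph{demand} is the amount by which its width falls short of the next power of $2$.

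It remains to solve the following problem for each leaf $K$ separately. We are given a finite set $Z$ of vertices, with positive demands, on the wall $W$ along which $K$ is attached. We must enlarge the tree behind $K$ so that each $z\in Z$ gains exactly its demand, the other vertices on $W$ gain nothing, and no vertex off $W$ becomes bad.

For $z\in Z$, let $W_z$ be the other wall of $K$ through $z$, and add the chamber $K_z$ behind it. Each $z\in Z$ gains $1$, and no other vertex on $W$ gains. Whenever $W_z$ and $W_{z'}$ are tangent, their point of tangency acquires width $3$. We give this point demand $1$ and assign it to $K_z$ or $K_{z'}$. All other vertices off $W$ whose lines pass behind $W$ have width at most $2$. We now have a problem of the same kind for each $K_z$. Its set consists of the new points assigned to $K_z$, together with $z$ if the demand of $z$ was greater than $1$.

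The following choices make the recursion stop.
\begin{itemize}
\item If $|Z|=1$, no new point appears and the demand drops.
\item If $|Z|=2$ and $z$ has demand $1$, assign the new point, if any, to $K_z$. The new sets have size at most $1$.
\item If $|Z|=2$ in general, each new set has size at most $1$ or is of the preceding kind.
\item If $|Z|=3$, assign at most one new point to each $K_z$. The new sets have size at most $2$.
\item In general, the contact graph of the walls $W_z$ is outerplanar, since the discs they cut off all touch the disc cut off by $W$. Each of its subgraphs has a vertex of degree at most $2$. So we can assign at most two new points to each $K_z$, and the new sets have size at most $3$.
\end{itemize}

\emph{Step 3.} Let $X$ be the union of the cells whose white chamber is in $\mathcal W$ and whose black chamber is in $\mathcal B$. It is a convex right-angled polyhedron made of finitely many cells. Let $\mathcal P$ consist of the discs cut off by its white faces. Then $\mathcal D\subset\mathcal P$. Two tangent discs of $\mathcal P$ are $\Delta$-equivalent to $y\le0$ and $y\ge k$, where $k$ is the width of their common vertex. This proves (1). Apart from singular points, the interstices are the black faces of $X$, each drawn as an ideal polygon in the Poincar\'e model on the disc that it cuts off. The choice of $\Omega$ now gives (2).

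Let $\mathcal A=\cS$. A black face is tiled by ideal triangles, and adjacent triangles are mirror images. Inscribe a disc in each triangle. Discs in adjacent triangles are tangent. One region remains at each vertex $z$ of the face. When $z$ is sent to $\infty$, it becomes a half-strip of width $k=2^j$, closed off by a straight row of $k$ discs of diameter $1$.

If $k=1$, this region is a triangle. Otherwise add a parallel row of $k/2$ discs of diameter $2$, each touching two discs of the first row. The lines of centers are at distance $\sqrt2$. Between the rows there remain triangles and symmetric quadrilaterals. In each quadrilateral, a disc of radius $r=2/7$ centered on the axis of symmetry touches all four sides, because $\sqrt{r^2+r}+\sqrt{r^2+2r}=\sqrt2$. Induction on $j$ proves (3).
\qed

\begin{corollary}\label{corridor}
Let $D,D'\in\mathcal A$ be disjoint, and let $U$ be a neighborhood of an arc joining them. There is a dyadic chain in $\mathcal A$ from $D$ to $D'$ whose other discs are arbitrarily small and lie in $U$.
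\end{corollary}
\proof
Apply Proposition \ref{complete} to $\{D,D'\}$ with small $\epsilon$, and perturb the arc off the singular points. The discs that meet the arc, or bound an interstice meeting it, have a finite connected contact graph. Take a shortest path from $D$ to $D'$ in this graph.
\qed

\section{Filling dyadic chains}\label{s3}

\subsection{The graph of arrangements}
Let $\Z_{(2)}$ be the ring of rationals with odd denominator. Define $\cS_2$ in the same way as $\cS$, with $\Z_{(2)}$ in place of $\Z$. Let $\cG$ be the graph whose vertices are the sets $g\cS_2$ and whose edges are the pairs $\{g\cS_2,\,g(\frac12\cS_2)\}$, for $g\in G$. Its base vertex is $o=\cS_2$. It is connected, since $G$ is generated by $\Pi$ and $z\mapsto2z$. As $\D\cap\Z_{(2)}=\Z$, the dyadic discs in the vertex $g\cS_2$ form $g\cS$, and those in both ends of the above edge form $g\cT$.

The group $\widehat G$ generated by $G$ and $\PSL_2(\Q(i))$ acts on $\cG$. Indeed, $\SL_2(\cO)$ is $2$-adically dense in $\SL_2(\Q(i))$. So every element of $\widehat G$ has the form $gk$, with $g\in G$, $k\in\SL_2(\Z_{(2)}[i])$ and $k\equiv1\pmod 2$. Such a $k$ preserves both $\cS_2$ and $\frac12\cS_2$.

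Two subtrees of $\cG$ through $o$ will be used. The tree $Y_\infty$ has the vertices $2^j\cS_2+c$ with $j\in\Z$ and $c\in\cO$, each joined to $2^{j-1}\cS_2+c$. It is the tree of $2$-adic balls $c+2^j\Z_2[i]$. It is preserved by the maps $z\mapsto\lambda z+c$ in $\widehat G$ for which $\lambda$ is rational or is the square of a $2$-adic unit of $\Q(i)$.

The tree $Y_\R\subset Y_\infty$ is the part with $c\in\D$. Since $\PGL_2(\Z_{(2)})$ preserves $\cS_2$, this is the Bruhat--Tits tree of $\PGL_2(\Q_2)$, and it is preserved by $\PSL_2(\Q)$. All its vertices contain the lower half-plane $L=\{y\le0\}$.

Let $\widetilde\cG$ be the universal cover of $\cG$, with base vertex $\tilde o$. Let $\widetilde G$ be the group of pairs consisting of an element of $\widehat G$ and a lift of its action to $\widetilde\cG$. A subtree $Y\ni o$ has a unique copy $\widetilde Y\ni\tilde o$. An element of $\widehat G$ preserving $Y$ has a unique lift preserving $\widetilde Y$, its \emph{lift along $Y$}. This lifting is a homomorphism on the stabilizer of $Y$. If an element preserves two nested subtrees through $o$, its two lifts agree. Elements of $\Pi$ are always lifted so as to fix $\tilde o$.

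\begin{definition}
A \emph{$D$-walk} is a walk in $\widetilde\cG$, possibly of length zero, all of whose vertices project to sets containing the disc $D$. A \emph{marking} of a chain $D_0,\dots,D_n$ is a walk $w_0w_1\cdots w_n$ in which each $w_k$ is a $D_k$-walk. For a closed chain, this walk is required to be closed.
\end{definition}

The group $\widetilde G$ carries markings to markings.

\subsection{Marked chains can be filled}

\begin{proposition}\label{fill}
Each complementary region of a marked dyadic closed chain can be filled by arbitrarily small discs.
\end{proposition}
\proof
If all discs of the chain lie in one vertex of $\cG$, they lie in some $g\cS$, and Proposition \ref{complete} applies. In general we use induction on the length of the marking.

A closed walk of positive length in a tree contains two consecutive steps $u\to v\to u$. Say they belong to $w_j$ and $w_k$, with $j\le k$. The discs $D_j,\dots,D_k$ all lie in the projection of $v$, and $D_j,D_k$ also lie in that of $u$. If $k\le j+1$, delete the two steps. If $j=0$ and $k=n$, all discs lie in one vertex.

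In the remaining case, $D_j$ and $D_k$ are disjoint and belong to the arrangement $g\cT$ of the edge $uv$. By Corollary \ref{corridor}, they are joined across the region by a dyadic chain of small discs of $g\cT$ that miss all other $D_l$. This cuts the region into two, each bounded by a dyadic closed chain. The chain containing $D_j,\dots,D_k$ lies in the projection of $v$. The other inherits a marking: delete the two steps and give the new discs the constant walk at $u$. This marking is shorter.
\qed

\begin{corollary}\label{fillmany}
Suppose a domain has $n\ge2$ disjoint boundary pieces, each a disc of $G\cS$ or a marked dyadic closed chain of at least four discs. Then the domain can be filled.
\end{corollary}
\proof
Let $D,D'$ be disjoint dyadic discs lying in the projections of vertices $v,v'$ of $\widetilde\cG$, and let an arc join them. We claim that near the arc there is a dyadic chain from $D$ to $D'$ with a marking from $v$ to $v'$. For each edge of the path from $v$ to $v'$, choose a small dyadic disc lying in both its ends. Place these discs in order along the arc. Then join consecutive ones by Corollary \ref{corridor}, in the arrangement $g\cS$ of the vertex they share.

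Now join the $n$ boundary pieces cyclically by $n$ disjoint chains of this kind. On a closed chain, attach the two cuts to non-adjacent discs, and take for $v,v'$ vertices on the walks of those discs. On a single disc, use one vertex for both cuts. The domain is cut into two regions, each bounded by a marked dyadic closed chain. Proposition \ref{fill} applies.
\qed

\section{Chains in a prescribed congruence class}\label{s4}

Fix an odd integer $M\ge3$, and a pair $H=(A,B)$ in the $\Pi$-orbit of $(L,\{y\ge1\})$. An \emph{$(H,M)$-chain} is a dyadic chain whose triples are alternately congruent to $q_A$ and $q_B$ modulo $M\cO$.

For $f\in\Pi$, the \emph{group of the circle} $f\widehat\R$ is the lift of $f\,\PSL_2(\D)f^{-1}$ along $fY_\R$. The \emph{group of the point} $f\infty$ is the lift of $f\{z\mapsto z+c:c\in\cO\}f^{-1}$ along $fY_\infty$. These groups depend only on the circle or the point. If the point lies on the circle, the same $f$ can be used for both, so the two lifts agree on common elements.

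A \emph{port} is a compact set consisting of an infinite chain, which begins with $B$ and converges to a point, and a circular arc leaving that point. We call the arc the \emph{stalk} and its free end the \emph{tip}.

\begin{theorem}\label{flex}
There are a port $Z$, meeting $A$ only in the point $A\cap B$, and a subgroup $E\subset\widetilde G$ with the following properties.
\begin{description}
\item[(1)] The elements of $E$ lie over $\PSL_2(\cO)$, and they preserve or exchange $q_A$ and $q_B$ modulo $M$.
\item[(2)] $E$ contains a finite index subgroup of the group of $\partial A$, and of the group of every point of $\partial A$ in $\Q(i)\cup\{\infty\}$.
\item[(3)] Let $g,g'\in E$ with $gZ\cap g'Z=\emptyset$. Let an arc join the two tips and otherwise miss the two ports. Let $U$ be a neighborhood of this arc and the two stalks. Then there is an $(H,M)$-chain from $gB$ to $g'B$, with a marking from $g\tilde o$ to $g'\tilde o$, each of whose discs belongs to one of the two ports or lies in $U$.
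\end{description}
\end{theorem}

The statement is invariant under $\Pi$. For the proof we therefore take $A$ and $B$ to be the discs of diameter $1$ that touch $\R$ from above at $0$ and $1$.

\subsection{A self-similar chain and a periodic network}
Put $\mu=M-1$. Let $t$ be a large power of $2$ that is congruent to $1$ modulo the odd part of $M\mu$. Constants in $O(\cdot)$ depend only on $M$. Define $b_k$ for $k\in\Z$ by
\[
(b_0,\dots,b_5)=(1,\ 1,\ \mu t,\ -t^2,\ t^3,\ -\mu t^4),\qquad b_{k+6}=-t^5b_k .
\]
The numbers $p_k=(b_{k-1}+b_{k+1})/b_k$ have period $6$, and
\[
(p_1,\dots,p_6)=\Big(1+\mu t,\ \frac{1-t^2}{\mu t},\ -\frac{\mu+t^2}{t},\ -\frac{1+\mu t^2}{t},\ \frac{t^2-1}{\mu t},\ 1+\frac\mu t\Big).
\]
All of them lie in $M\D$. Define column vectors $v_k=(a_k,b_k)\in\D^2$ by
\[
v_0=(0,1),\qquad v_1=(1,1),\qquad v_{k+1}=p_kv_k-v_{k-1}.
\]
Then $m_k=(v_{k+1},v_k)\in\SL_2(\D)$ and $v_{k+2}\equiv-v_k\pmod M$.

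Let $F_k$ be the disc with form $y-|b_kz-a_k|^2$. It has diameter $b_k^{-2}$ and touches $\R$ from above at $x_k=a_k/b_k$. We have $F_0=A$ and $F_1=B$. Each pair $(F_k,F_{k+1})$ is an $\SL_2(\D)$-image of $(A,B)$, and the triples of the $F_k$ alternate modulo $M$.

The discs $F_j$ and $F_k$ are disjoint exactly when $|b_jb_k(x_k-x_j)|>1$. We have $x_{l+1}-x_l=1/(b_lb_{l+1})$ and $b_l/b_{l+2}=O(1/t)$. Hence
\begin{equation}\label{steps}
x_k-x_j=\frac{1+O(1/t)}{b_jb_{j+1}}\qquad(k>j).
\end{equation}
For $k\ge j+2$, the number $|b_jb_k(x_k-x_j)|$ is therefore large, unless $k=j+2$ and $b_{j+1}=b_{j+2}$. In that case it equals $p_6>1$. So $(F_k)_{k\in\Z}$ is an $(H,M)$-chain.

Put $\delta=t^{-10}$ and $\varphi(z)=\delta z+x_6$. Then $\varphi F_k=F_{k+6}$, and $\varphi=m_6m_0^{-1}\equiv-1\pmod M$. The discs $F_k$ converge to the rational fixed point $z_*$ of $\varphi$. Our port is
\[
Z=\bigcup_{k\ge1}F_k\ \cup\ [z_*,\,z_*-i/t].
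\]
The set $Z\setminus B$ lies within $O(1/t)$ of the point $1$.

Let $\rho$ be the half-turn about the point $F_6\cap F_7=x_6+\frac\delta2+\frac{i\delta}2$. It exchanges $F_6$ and $F_7$. We claim that
\begin{equation}\label{star}
F_j\cap\rho F_k=\emptyset\qquad\text{for all integers } j,k\le5 .
\end{equation}
A disc of diameter $d$ standing on $y=0$ at $x$ misses a disc of diameter $d'$ hanging from $y=\delta$ at $x'$ whenever $(x-x')^2>\delta(d+d')$. By symmetry assume $j\le k$, so that $\delta(d+d')\le2b_j^{-2}t^{-10}$. By (\ref{steps}), $|x-x'|\ge(1-O(1/t))/|b_jb_{j+1}|$. This suffices for $j\le4$, since then $|b_{j+1}|\le\mu t^4$. For $j=k=5$ we have $(x-x')^2=(4+O(1/t))\,b_5^{-2}t^{-10}$, which also suffices.

Let $\Theta$ be the group generated by $\rho$ and the reflections in $x=\frac12$ and $y=\frac12$. Its translation lattice is
\[
\Lambda=\Z(\xi+i\eta)+\Z(\xi-i\eta),\qquad \xi=2x_6+\delta-1=1+\frac2{\mu t}+O(t^{-3}),\quad\eta=1-\delta .
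\]
Define the \emph{network} $\cN$ to be the $\Theta$-orbit of $\{F_0,\dots,F_7\}$.

\begin{lemma}\label{network}
The network is a $\Lambda$-periodic packing with connected contact graph. Its tangencies are the $\Theta$-images of the pairs $(F_k,F_{k+1})$ with $0\le k\le6$. Every chain or closed chain in $\varphi^n\cN$ is an $(H,M)$-chain and has a marking in $\widetilde Y_\infty$.
\end{lemma}
\proof
The two reflections generate from $F_0,\dots,F_7$ a \emph{cluster}. It consists of $A$, $B$ and four small tails near $0$, $1$, $i$ and $1+i$, and it lies in $[-\frac12,\frac32]\times[0,1]$. The network is the union of the $\Lambda$-translates of this cluster. They are arranged in horizontal rows, where row $n$ is at height $n\eta$.

Clusters in the same row are disjoint because $2\xi>2$. Rows that differ by at least two are disjoint because $2\eta>1$. By symmetry it remains to compare the cluster with its image under $\rho$. The two can meet only in the strip $0\le y\le\delta$. The discs of the cluster that reach this strip stand on $y=0$ near $x=0$ or $x=1$. Those of its image hang from $y=\delta$ near $x=1$ or $x=2$. The criterion used for (\ref{star}) separates all pairs except those near $x=1$, and these are covered by (\ref{star}) itself. So diagonally adjacent clusters share one pair of discs, an image of $(F_6,F_7)$, and have no other contact than that given by the tails.

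The generators of $\Theta$ act on triples by matrices invertible over $\D$. They preserve or exchange $q_A,q_B$ modulo $M$, and so does $\varphi$. This gives the congruences.

For the markings, attach the vertex $m_ko\in Y_\R$ to the tangency $(F_k,F_{k+1})$. The map $m_{k-1}^{-1}$ sends $F_k$ to $\{y\ge1\}$, and sends $m_{k-1}o$ and $m_ko$ to $\cS_2$ and $\cS_2-p_k$. These two vertices are joined in $Y_\R$ through the vertices $2^{-j}\cS_2$ and $2^{-j}\cS_2-p_k$ with $j\ge0$, all of which contain $\{y\ge1\}$. So $m_{k-1}o$ and $m_ko$ are joined in $Y_\R$ by vertices containing $F_k$. Now transport these data by $\Theta$ and $\varphi$, which preserve $Y_\infty$. This is consistent, because the two reflections fix $m_0o=o$ and $\rho$ fixes $m_6o=\varphi o$. The resulting walks lie in the tree $Y_\infty$. They lift to $\widetilde Y_\infty$, and closed walks lift to closed walks.
\qed

\subsection{Chains in one sheet}
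Choose an odd positive multiple $d$ of $M$ with $d\D\subset\xi\D\cap\eta\D$, and put $I=d\cO$. Let $P\subset\widetilde G$ be the lift along $Y_\infty$ of the group generated by $\varphi$ and the translations by $I$.

\begin{lemma}\label{sheet}
Theorem \ref{flex}(3) holds for $g=1$ and $g'\in P$.
\end{lemma}
\proof
Write $g'(z)=\varphi^k(z)+c$ with $c\in I$. The port $g'Z$ consists of the discs $F_j+c$ with $j>6k$, and a vertical stalk. For large $n$ we have $c\in\delta^n\Lambda$, since $\delta^{-n}$ is a high power of $2$. So $\varphi^n\cN$ contains both $F_{6n},\dots,F_{6n+7}$ and their translates by $c$. We may assume that the given arc avoids $\infty$.

Follow $Z$ from $B$ to $F_{6n+7}$. Continue with $\varphi^n\rho F_5,\dots,\varphi^n\rho F_1$, and then through a lower tail into row $-2$ of $\varphi^n\cN$. By (\ref{star}), these new discs miss all $F_j$ with $j\le6n+5$. The lower tail and all rows of index at most $-2$ lie in $y<0$, while all the $F_j$ lie in $y\ge0$. Do the same at the other port.

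Join the two resulting clusters by a sequence of adjacent clusters of $\varphi^n\cN$ that follows the stalks and the arc within distance $O(\delta^n)$. Near $z_*$ use only rows of index at most $-2$, and proceed in the same way near $z_*+c$. Away from these two points, the stalks and the arc have positive distance from the discs of the ports. So for large $n$ the selected discs form a packing whose only tangencies are those of the ports and of the network, and the new discs lie in $U$. Take a shortest path from $B$ to $g'B$ in its contact graph. The proof of Lemma \ref{network} gives the congruences and a marking in $\widetilde Y_\infty$ from $\tilde o$ to $g'\tilde o$.
\qed

\subsection{Changing sheets}
The involutions
\[
\kappa(z)=1+i-z,\qquad \iota(z)=\frac{z-1}{2z-1}
\]
belong to $\Pi$ and exchange $A$ and $B$. The sets $\kappa Z\setminus A$ and $\iota Z\setminus A$ lie near $i$ and $0$ respectively. Hence $\kappa Z$ and $\iota Z$ meet $Z$ only in $A\cap B$.

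Let $\mathbb G\subset\widetilde G$ be the group of all elements satisfying Theorem \ref{flex}(1). It contains $P$, $\kappa$ and $\iota$. A \emph{sheet} is a coset $gP$ with $g\in\mathbb G$. A \emph{switch} is a pair $(g,j)$ with $g\in\mathbb G$ and $j\in\{\kappa,\iota\}$. It \emph{joins} the sheets $gP$ and $gjP$, and its \emph{support} is $g(Z\cup jZ)$.

Write $g\sim g'$ if, for every nonempty open set $W\subset\widehat\C$, the sheets $gP$ and $g'P$ are joined by a finite sequence of switches with pairwise disjoint supports in $W$. The sequence may be empty. This relation is symmetric and invariant under left multiplication. It is transitive because $W$ contains two disjoint open sets. Hence
\[
E=\{g\in\mathbb G:\ g\sim1\}
\]
is a subgroup containing $P$. It satisfies Theorem \ref{flex}(1) by definition.

\begin{lemma}\label{realize}
The group $E$ satisfies Theorem \ref{flex}(3).
\end{lemma}
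\proof
Choose a Jordan domain $W\subset U$ along the arc, disjoint from the two ports and with both tips on its boundary. Since $g\sim g'$, there are switches $(g_1,j_1),\dots,(g_n,j_n)$ with disjoint supports in $W$ such that
\[
g_1\in gP,\qquad g_{k+1}\in g_kj_kP,\qquad g'\in g_nj_nP .
\]
Each support is a continuum that does not separate the plane, and both its tips are accessible from its complement. We can therefore draw, one after another, disjoint arcs in $W$ that join the tip of $gZ$ to that of $g_1Z$, the tip of $g_kj_kZ$ to that of $g_{k+1}Z$, and the tip of $g_nj_nZ$ to that of $g'Z$, and that otherwise miss the supports. No arc before the last one separates $W$.

Each arc joins two ports of one sheet. Apply a translate of Lemma \ref{sheet} to each arc, with a sufficiently thin neighborhood. One of the resulting chains ends with $g_kB$, and the next begins with $g_kj_kB=g_kA$. These two discs have a dyadic tangency of the required congruence class, and the chains have no other contacts. The markings also fit together, because $j_k$ fixes $\tilde o$.
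\qed

\begin{lemma}\label{invol}
Both $\kappa$ and $\iota$ belong to $E$.
\end{lemma}
\proof
For a fixed $\zeta\in\Q(i)$, the homothety of ratio $\delta^n$ about $\zeta$ equals $\varphi^n+(1-\delta^n)(\zeta-z_*)$. It belongs to $P$ whenever $n$ is a multiple of a suitable positive integer. Let $n_0$ be such an integer for both $\zeta=\kappa z_*$ and $\zeta=\frac12$.

Let $g=\varphi^n+c$ with $n\in n_0\Z$ and $c\in I$. Then $\kappa g\kappa\in P$. This holds also for the lifts, since $\kappa$ preserves $Y_\infty$. So the switch $(g,\kappa)$ joins $P$ to $\kappa P$. As $n\to\infty$, its support shrinks to $z_*+c$. Since $I$ is dense in $\C$, we get $\kappa\in E$.

For $\iota$ we use the coordinate $w=2z-1$, in which $\iota(w)=-1/w$. Put $P'=\iota P\iota$, and
\[
u(s)\colon w\mapsto w+s,\qquad l(s)\colon w\mapsto\frac{w}{sw+1},\qquad \tau_\lambda\colon w\mapsto\lambda w .
\]
For $s\in I$ we have $u(s)\in P$ and $l(s)\in P'$. For $\lambda\in\delta^{n_0\Z}$ we have $\tau_\lambda\in P\cap P'$; the two lifts agree because $\tau_\lambda$ and $\iota$ preserve $Y_\R$. Consequently, for every $g\in\mathbb G$, all switches $(g\tau_\lambda,\iota)$ join $gP$ to $g\iota P$. The set $Z\cup\iota Z$ contains neither $w=0$ nor $w=\infty$. So the supports of these switches come arbitrarily close to $g(0)$, and to $g(\infty)$, without containing these points.

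Let $W$ be a nonempty open set. Choose $s\in W$ of the form
\[
s=a^2/4^m,\qquad a\in d\,\Z[i],\quad a\equiv1\pmod 2 .
\]
Such points are dense, and they lie in $I$. Choose a small $e\in\delta^{n_0\Z}$ with $e^{-1}\equiv1\pmod{sI}$, and put $s'=(e^{-1}-1)/s\in I$. Multiplying matrices gives
\begin{equation}\label{relation}
u(s)\,l(s')\,u(-es)=\begin{pmatrix}e^{-1}&0\\ s'&e\end{pmatrix}=\tau_{e^{-2}}\,l(s'/e).
\end{equation}

We claim that (\ref{relation}) also holds for the lifts in $P$ and $P'$. In the coordinate $z$, the map $k=\tau_{a^2}$ is $a^2z+(1-a^2)/2$. It fixes $o$ and preserves $Y_\infty$. Since $\iota k\iota=k^{-1}$, it also preserves $\iota Y_\infty$. Hence $kY_\R\subset Y_\infty\cap\iota Y_\infty$. The numbers $s/a^2$ and $a^2s'$ are rational, so each of the five factors in (\ref{relation}) lies in $k\,\PSL_2(\Q)k^{-1}$. Each therefore preserves $kY_\R$, and its given lift is its lift along $kY_\R$. This proves the claim.

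Put $g_1=u(s)$, $g_2=g_1l(s')$ and $g_3=g_2u(-es)$. Then $g_3\in P'$ by the claim, and
\[
P=g_1P,\qquad g_1\iota P=g_2\iota P,\qquad g_2P=g_3P,\qquad g_3\iota P=\iota P .
\]
So three switches lead from $P$ to $\iota P$. They can be placed near $g_1(0)=s$, near $g_2(0)=s$ and near $g_3(\infty)=s/(1-e)$. For small $e$ these points lie in $W$. Choosing the supports successively smaller makes them disjoint.
\qed

\subsection{Proof of Theorem \ref{flex}}
Only (2) remains. We use the following theorem of Vaserstein \cite{Vas}; see also Liehl \cite{Liehl}. \emph{For every nonzero ideal $J$ of $\Z[\frac12]$, the upper and lower elementary matrices with off-diagonal entry in $J$ generate a subgroup of finite index in $\SL_2(\Z[\frac12])$.}

Call a circle of $\cS$, or a point of $\Q(i)\cup\{\infty\}$, \emph{good} if $E$ contains a finite index subgroup of its group. Goodness is preserved by $\iota$ and $\kappa$, by Lemma \ref{invol}. There are two further rules.

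(a) \emph{A circle is good if it passes through two good points, or if it touches two good circles at distinct points.} In both cases $E$ contains finite index subgroups of the unipotent groups of the circle at two distinct points. In the second case we use that the groups of two tangent circles have the same unipotent subgroup at their common point. After a conjugation in $\mathrm{GL}_2(\Q)$, which preserves the commensurability class of $\SL_2(\D)$, the two points are $0$ and $\infty$. Vaserstein's theorem then applies.

(b) \emph{A point on two good circles is good.} We may suppose that the point is $\infty$ and that the circles are $y=k_1$ and $y=k_2$. Then $E$ contains homotheties with the same ratio $4^n\ne1$ about $ik_1$ and $ik_2$. Their quotient is a nonzero imaginary translation. Conjugating by powers of a homothety and adding, we obtain all its $\D$-multiples. The group $E$ also contains a finite index subgroup of the real translations by $\D$. All these elements are lifted along $Y_\infty$, so $\infty$ is good.

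The point $\infty$ is good because $P\subset E$, and hence so is $\iota\infty=\frac12$. By (a), the line $y=0$ is good, and so is its image $y=1$ under $\kappa$. By (a) again, $\partial A$ and $\partial B$ are good.

Now move $(A,B)$ to $(L,\{y\ge1\})$ by an element of $\Pi$. The \emph{Ford discs} are the $\PSL_2(\Z)$-images of $\{y\ge1\}$. Their contact graph is the Farey graph, which is connected, and each of them touches $L$. By (a) and induction along this graph, all their boundary circles are good. Every rational point of $\partial L$ lies on one of them, so it is good by (b).
\qed

\section{Packings with rational data}\label{s5}

The congruences are used through the following lemma.

\begin{lemma}\label{shear}
Let $h\in\PSL_2(\Q)$. There are a Ford disc $B$ and an odd integer $M\ge3$ such that $h$ maps every $((L,B),M)$-chain, open or closed, to a dyadic chain.
\end{lemma}
\proof
Let $m$ be the least common denominator of the entries of $h$. Then $mh$ is a primitive integer matrix of determinant $m^2$. The same holds for $m\sigma$, where $\sigma(z)=z+1/m$. By the Smith normal form, $h=k_1\sigma k_2$ with $k_1,k_2\in\PSL_2(\Z)$. Take $B=k_2^{-1}\{y\ge1\}$, and let $M\ge3$ be an odd integer lying in $m^3\D$.

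It suffices to treat $h=\sigma$. This map fixes the triples of $L$ and $\{y\ge1\}$, and it acts on triples by a matrix with entries in $m^{-2}\Z$. So the images of the triples of the chain have entries in $\cO$, and they are still congruent to those two triples modulo $m\cO$. For consecutive discs, the sum of the image triples is congruent to $(0,0,-1)$ modulo $m\cO$. It is therefore primitive at the primes of $\cO$ dividing $m$. At all other primes, $\sigma$ is invertible over the local ring and preserves primitivity.
\qed

\subsection{Proof of Theorem \ref{main1}}
Throughout, elements of $\PSL_2(\Q)$ are lifted along $Y_\R$. Choose a standard system of loops on $\Sigma$, based at one point and geodesic near it, which cuts $\Sigma$ into a disc. It gives a fundamental polygon $\Phi$ in the upper half-plane, with vertices $\gamma_jv$ for certain $\gamma_j\in\Gamma$. Its sides come in pairs $s_e$ and $h_es_e$, with $h_e\in\Gamma$. For each $e$, Lemma \ref{shear} applied to $h_e$ gives a pair $H_e=(L,B_e)$ and a modulus $M_e$. Theorem \ref{flex} then gives a port $Z_e$ and a group $E_e$.

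\emph{The vertex discs.} For a nonzero ideal $J\subset\cO$, let $N_J\subset\widetilde G$ be generated by the elements with parameter in $J$ in the groups of the points $0$ and $\infty$. We claim that for a suitable $J$,
\begin{equation}\label{deep}
\gamma_jN_J\gamma_j^{-1}\subset E_e\qquad\text{for all } j \text{ and } e .
\end{equation}
Write $\gamma_j=kb$ with $k\in\PSL_2(\Z)$ and $b(z)=r^2z+c$, where $r,c\in\Q$. The map $b$ preserves both $Y_\R$ and $Y_\infty$. So $\gamma_j$ conjugates the translations by $J$ into any prescribed finite index subgroup of the group of the point $\gamma_j\infty$, once $J$ is sufficiently divisible. The same applies at $0$, after replacing $\gamma_j$ by $\gamma_j(-1/z)$. Theorem \ref{flex}(2) now gives (\ref{deep}).

Since $J$ is dense in $\C$, the image of $N_J$ is dense in $\PSL_2(\C)$. Choose $g\in N_J$ so that $V=gL$ is a very small disc with $v$ in its interior. Put
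\[
g_j=\gamma_jg\gamma_j^{-1},\qquad V_j=\gamma_jV=g_jL,\qquad \mathcal Y_j=\gamma_jg\widetilde Y_\R=g_j\widetilde Y_\R .
\]
By (\ref{deep}), $g_j$ lies in every $E_e$. In particular $V_j$ is dyadic. Every walk in the tree $\mathcal Y_j$ is a $V_j$-walk. If $h_e\gamma_a=\gamma_{a'}$, then $h_eV_a=V_{a'}$ and $h_e\mathcal Y_a=\mathcal Y_{a'}$.

\emph{The sides.} Suppose $s_e$ runs from $V_a$ to $V_b$. By Theorem \ref{flex}(2), $E_e$ contains a finite index subgroup of the group of $\partial L$, and this subgroup is dense in $\PSL_2(\R)$. The port $Z_e$ meets $\partial L$ in only one point. We can therefore choose $r,r'$ in this subgroup so that the ports $g_arZ_e$ and $g_br'Z_e$ lie in very small neighborhoods of the points where $s_e$ leaves $V_a$ and enters $V_b$.

Join their tips by an arc close to $s_e$ that misses the vertex discs, and apply Theorem \ref{flex}(3). Adding $V_a=g_arL$ and $V_b=g_br'L$ at the ends, we obtain an $(H_e,M_e)$-chain from $V_a$ to $V_b$. Its other discs lie in an arbitrarily thin neighborhood of $s_e$. It has a marking from $g_ar\tilde o\in\mathcal Y_a$ to $g_br'\tilde o\in\mathcal Y_b$.

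On the side $h_es_e$ we use the image of this chain under $h_e$. It is dyadic by Lemma \ref{shear}. The image of the marking is a marking, with endpoints in the trees $\mathcal Y_j$ of the two end discs.

\emph{The interior.} If the neighborhoods are thin enough, the $\Gamma$-translates of these chains meet only in the translates of $V$. The chains along $\partial\Phi$ then form a dyadic closed chain. Joining their markings by walks in the trees $\mathcal Y_j$, we obtain a marking of this closed chain. By Proposition \ref{fill}, the region it encloses can be filled by arbitrarily small discs.

The translates of this region are exactly the components of the complement of the translated chains. Translating the filling therefore gives a $\Gamma$-invariant packing of $\mathbb H^2$ with triangular interstices, which descends to a finite packing of $\Sigma$. All its discs can be made smaller than $\epsilon$ and much smaller than the injectivity radius. Its contact graph then defines a simplicial triangulation.
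\qed

\subsection{Proof of Theorem \ref{main2}}
Let the discs be $D_1,\dots,D_n$. After adding discs if necessary, we may assume $n\ge2$. A translation by $\Q(i)$ makes $D_j$ tangent to $\R$ at $0$ from above. Then $-1/z$ maps it to a half-plane $y\ge c$ with $c\in\Q$. Hence $D_j=f_jL$ for some $f_j\in\PSL_2(\Q(i))$.

The group $\PSL_2(\Q(i))$ is generated, as a semigroup, by $\PSL_2(\cO)$ and the translations $\sigma(z)=z+1/m$. Indeed, $\PSL_2(\cO)$ contains $2iz$ and $-1/z$, and conjugation by these produces all elementary matrices from the $\sigma$'s. Write each $f_j$ as a word in these generators.

Call a chain \emph{$f$-dyadic} if its image under $f^{-1}$ is dyadic. This notion is unchanged when $f$ is multiplied on the right by an element of $\PSL_2(\cO)$. Having a marking does not depend on $f$ at all.

Now consider a step from $f$ to $f\sigma$, and any open annulus in $\widehat\C$. Let $H$ and $M$ be given by Lemma \ref{shear} for $\sigma^{-1}$. Take the network of Section \ref{s4} for $H$ and $M$, at a small scale $\delta^k$. Its image under $f$ contains a cycle going around the annulus. A shortest such cycle is a closed chain with at least four discs. By Lemmas \ref{network} and \ref{shear}, it is marked, $f$-dyadic and $f\sigma$-dyadic.

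Surround each $D_j$ by disjoint nested closed chains of this kind, one for each letter $\sigma$ in the word for $f_j$, ordered from the outside inwards. These chains and the discs $D_j$ cut the sphere into one outer domain and finitely many annular domains. For each of these domains there is an $f$ such that all its boundary chains are $f$-dyadic and any boundary disc $D_j$ lies in $fG\cS$. For the outer domain $f=1$, and next to $D_j$ we have $f=f_j$. Corollary \ref{fillmany} fills each domain.
\qed

\section{Open problems}\label{s6}

\subsection{Algebraic surfaces}
By Theorem \ref{main1} and McCaughan's theorem, the packable surfaces lie between the rational and the algebraic ones. The packability problem is not settled here for the surfaces in between. Our proof rests on the discreteness of $\PSL_2(\Z[i])$, and we know no substitute for it over a general number field.

\begin{question}
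Is every closed hyperbolic surface with Fuchsian group in $\PSL_2(\R\cap\overline\Q)$ packable? Is this true at least when all traces are rational?
\end{question}

\subsection{The number of discs}
The proof gives no useful bound on the size of the triangulation.

\begin{question}
How does the least number of discs in a triangulated packing of $\mathbb H^2/\Gamma$ grow with the heights of rational generators of $\Gamma$?
\end{question}

\end{document}
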